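\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\numberwithin{equation}{section}

\newcommand{\nd}{\noindent}
\newcommand{\T}{{\rm T}}
\newcommand{\E}{{\rm E}}
\newcommand{\Aut}{\mathop{\rm Aut}\nolimits}
\newcommand{\mdeg}{\mathop{\rm mdeg}\nolimits}
\newcommand{\ini}{\mathop{\rm in}\nolimits}
\newcommand{\w}{{\bf w}}
\newcommand{\bu}{{\bf u}}
\newcommand{\degw}{\deg_{\w}}
\newcommand{\mdegw}{\mdeg_{\w}}
\newcommand{\R}{{\bf R}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\N}{{\bf N}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\Zn}{{\N_0}}
\newcommand{\kx}{k[{\bf x}]}

\begin{document}

\title{A converse and a refinement of Kuroda's theorem
on weighted multidegrees}
\author{Claude}
\date{Autonomous unpublished manuscript}
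\maketitle

\begin{abstract}
Kuroda proved that the weighted degrees of fewer than $n$ members of a
stable coordinate system in $n$ variables lie in the monoid generated by
$n-1$ of the weights. We prove that, for integer weights and large degrees,
this necessary condition is also sufficient, over any domain. Exceptions
can occur only for exactly $n-1$ coordinates; they lie on finitely many
lines, and their entries are bounded multiples of primes. The proof uses
Furstenberg's $\times2,\times3$ theorem. Bounded gaps between primes show
that, for tame automorphisms, infinitely many exceptions do occur. We also
strengthen Kuroda's restriction on initial monomials, and deduce that there
is no such converse for linearly independent weights.
\end{abstract}

\section{Introduction}\label{sect:intro}

Let $k$ be a domain and $\kx=k[x_1,\ldots,x_n]$, where $n\geq2$. We write
$\N$ and $\Zn$ for the sets of positive and of nonnegative integers. Fix a
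totally ordered additive group $\Gamma$ and a weight
$\w=(w_1,\ldots,w_n)\in\Gamma^n$. Giving $x_i$ the degree $w_i$ grades
$\kx$. For $f\neq0$, the highest homogeneous component of $f$ is denoted by
$f^{\w}$, and its degree by $\degw f$. An automorphism is written as the
tuple $F=(f_1,\ldots,f_n)$ of the images of the variables, and
$\mdegw F=(\degw f_1,\ldots,\degw f_n)$ is its {\it $\w$-multidegree}.
We write $f\approx g$ if $f$ and $g$ differ by a nonzero constant factor.

We call a tuple $(f_1,\ldots,f_r)$ of elements of $\kx$ a {\it stable
system} if it consists of the first $r$ components of an automorphism of
$k[x_1,\ldots,x_N]$ for some $N\geq n$. Necessarily $r\leq n$. The subject
of this paper is the following condition on $d_1,\ldots,d_r\in\Gamma$:
\begin{equation}\label{eq:K}
d_1,\ldots,d_r\in\sum_{l\neq i}\Zn w_l\quad\text{for some }1\leq i\leq n.
\end{equation}
The main theorem of Kuroda~\cite{K}, which extends work of
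Derksen--Hadas--Makar-Limanov~\cite{DHM}, shows that it is necessary.

\begin{thm}[{Kuroda~\cite[Theorem 1.1]{K}}]\label{thm:K}
Let $(f_1,\ldots,f_r)$ be a stable system, and put $d_j=\degw f_j$.

\nd{\rm (i)} Condition {\rm (\ref{eq:K})} holds, unless $r=n$ and
$(d_1,\ldots,d_n)$ is a permutation of $\w$.

\nd{\rm (ii)} If $r<n$, then $x_1\cdots x_n$ does not divide $f^{\w}$ for
any nonzero $f\in k[f_1,\ldots,f_r]$.
\end{thm}

Kuroda's formulation involves two index sets $I$ and $J$. To obtain the
form above, take $I=\{1,\ldots,n\}$, and arrange $J=\{1,\ldots,r\}$ by
adding a new variable to each of the other components. The theorem also
holds for $n=1$.

For a single polynomial and nonnegative weights, Kuroda went on to
determine exactly which degrees occur \cite[Theorem 1.4]{K}. For $n=2$, the
weighted multidegrees were studied by Kara\'s~\cite{bideg} and in
\cite[Section 6]{K}. For several coordinates in three or more variables,
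the known sufficient conditions \cite[Section 8]{K} impose special
arithmetic relations between the degrees and the weights. Our first purpose
is to show that, for integer weights, (\ref{eq:K}) by itself is essentially
sufficient.

We recall a notation from \cite{K}. For a nonzero commutative ring
$\kappa$, let $\E_n(\kappa)$ be the group generated by the elementary
automorphisms of $\kappa[x_1,\ldots,x_n]$, that is, by those which replace
one variable by a unit multiple of it plus a polynomial in the others. Let
$|\E_n^{\w}|$ be the set of tuples which are, over {\it every} $\kappa$,
the $\w$-multidegree of some $G\in\E_n(\kappa)$ such that no $g_j^{\w}$ is
a zero divisor. The tame group $\T_n(k)$ is generated by $\E_n(k)$ and the
affine automorphisms. Here is our main result.

\begin{thm}\label{thm:main}
For each $\w\in\Z^n$, there exist $C\in\N$ and a finite union $L$ of lines
in $\Q^{n-1}$ with the following property. Call $(d_1,\ldots,d_r)\in\N^r$
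{\rm exceptional} if $r=n-1\geq2$, the tuple lies on $L$, and every $d_j$
has a prime factor at least $d_j/C$. Assume that $1\leq r<n$, and that
$(d_1,\ldots,d_r)$ is a non-exceptional tuple of integers at least $C$.
Then, for any domain $k$, the following conditions are equivalent$:$

\nd{\rm (a)} Some stable system $(f_1,\ldots,f_r)$ satisfies
$\degw f_j=d_j$ for all $j$.

\nd{\rm (b)} Condition {\rm (\ref{eq:K})} holds.

\nd{\rm (c)} There exist $d_{r+1},\ldots,d_n\leq\min\{d_1,\ldots,d_r\}$
such that $(d_1,\ldots,d_n)$ belongs to $|\E_n^{\w}|$.
\end{thm}

For positive weights and large $d_j$, condition (b) only says that the
greatest common divisor of some $n-1$ weights divides every $d_j$. There
are no exceptional tuples for $r\leq n-2$. For $r=n-1$, Chebyshev's bound
shows that only $O(X/\log X)$ of the $X^{n-1}$ tuples with entries at most
$X$ are exceptional. The theorem does not extend to $r=n$, as van der
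Kulk's theorem~\cite{Kulk} shows already for $n=2$.

Kara\'s~\cite[Proposition 2.2]{345} observed that, for the total degree,
$(d_1,\ldots,d_n)$ is the multidegree of a tame automorphism whenever one
entry lies in the monoid generated by the others. Kuroda remarked that a
simple criterion of this kind seems hard to expect for weighted degrees
\cite[Section 1]{Karastype}. For large degrees, Theorem~\ref{thm:main}
provides one.

\begin{cor}\label{cor:Karas}
Let $\w$ and $(d_1,\ldots,d_{n-1})$ satisfy the assumptions of
Theorem~{\rm\ref{thm:main}}, and let $d_n$ be a nonzero element of
$\sum_{j<n}\Zn d_j$. If {\rm (\ref{eq:K})} holds, then $(d_1,\ldots,d_n)$
belongs to $|\E_n^{\w}|$. Otherwise, it is not the $\w$-multidegree of any
automorphism over any domain.
\end{cor}

One might hope that the exceptional tuples are an artifact of the proof.
The next theorem shows that (b) does not imply (c) without them.

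\begin{thm}\label{thm:primes}
Assume that $k$ has characteristic zero, and let $\w\in\N^3$. Let $p<q$ be
primes with $p>\max_lw_l$ and $q-p<\min_lw_l$. Then no $F\in\T_3(k)$
satisfies $\degw f_1=p$ and $\degw f_2=q$.
\end{thm}

By Zhang's theorem~\cite{Zhang}, as sharpened in \cite{Polymath}, there are
infinitely many pairs of primes with $0<q-p\leq246$. Hence, if all three
weights exceed $246$ and two of them are coprime, there are infinitely many
prime pairs which satisfy (b) but not (c). For $\w=(3,4,5)$, every pair of
twin primes with $p>5$ is such a pair.

Our second purpose is to strengthen the necessary condition. Fix a monomial
order $\prec$, and write $\ini f$ for the initial monomial of $f\neq0$.
Theorem~\ref{thm:K} implies that the initial monomials of a stable system
lie in a polynomial ring in $n-1$ of the variables, unless they are the $n$
variables themselves. We show that, apart from an obvious case, a second
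variable is lost.

\begin{thm}\label{thm:second}
Let $(f_1,\ldots,f_r)$ be a stable system. Let $M$ be either

\nd{\rm (i)} the set $\{\ini f_1,\ldots,\ini f_r\}$, or

\nd{\rm (ii)} the set of initial monomials of all nonzero elements of
$k[f_1,\ldots,f_r]$, where in this case we assume $r<n$.

\nd Assume that at most $n-2$ of the variables belong to $M$. Then there
exist $i\neq i'$ and a monomial $m\succ x_i$ of total degree at least two,
divisible by $x_{i'}$ but not by $x_i$, such that
\begin{equation}\label{eq:second}
M\subset k[\{m\}\cup\{x_l\mid l\neq i,i'\}].
\end{equation}
\end{thm}

None of the rings in (\ref{eq:second}) can be made smaller. Indeed, its
generators are the initial monomials of the stable system formed by $x_i+m$
and the $x_l$ with $l\neq i,i'$. Every weight with nonnegative entries is
refined by a monomial order, so the theorem restricts the degrees for all
such weights. In particular, Theorem~\ref{thm:main} has no analogue for
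general $\Gamma$.

\begin{cor}\label{cor:indep}
Assume that $n\geq3$, and that $w_1,\ldots,w_n$ are positive and linearly
independent over $\Z$. Let $(a_{jl})$ be an $r\times(n-1)$ matrix of
positive integers. Assume that the entries of each column have greatest
common divisor one, and that no column is entrywise less than or equal to
another. Then no stable system satisfies $\degw f_j=\sum_{l<n}a_{jl}w_l$
for $j=1,\ldots,r$, although these degrees satisfy {\rm (\ref{eq:K})}.
\end{cor}

The simplest example is $(2w_1+w_2,\,w_1+2w_2)$ for $n=3$. Examples with
arbitrarily large entries exist for all $n\geq3$ and $r\geq2$: take
$a_{1l}=c+l$ and $a_{2l}=p-c-l$, where $c\in\N$ and $p>c+n$ is a prime.

Section~\ref{sect:pairs} contains the number-theoretic core of
Theorem~\ref{thm:main}, whose proof is completed in
Section~\ref{sect:main}. Theorem~\ref{thm:second} is proved in
Section~\ref{sect:second}. In Section~\ref{sect:primes}, we prove
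Theorem~\ref{thm:primes}, apply our results to a problem of Kanehira, and
state what remains open.

\section{Pairs of positive integers}\label{sect:pairs}

We say that $P\subset\N^2$ is {\it closed} if, for each $(u,v)\in P$, the
pairs $(v,u)$, $(u,u+v)$ and $(u,sv)$ belong to $P$ for all $s\in\N$. In
this case, $P$ also contains $(u,iu+jv)$ for all $i\in\Zn$ and $j\in\N$.
Throughout this section, $P$ is a closed set containing a coprime pair
$(a,b)$ with $a<b$. Our goal is the following theorem.

\begin{thm}\label{thm:pairs}
The coprime pairs which do not belong to $P$ lie on finitely many lines in
$\Q^2$.
\end{thm}

We use two results of Furstenberg~\cite[Lemma IV.1 and Theorem IV.1]{Fur}.
Let $\Sigma$ be the multiplicative semigroup generated by two
multiplicatively independent integers greater than one. Then the ratio of
consecutive elements of $\Sigma$ tends to $1$, and $\Sigma\alpha$ is dense
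modulo $1$ for every irrational $\alpha$. We also use the elementary fact
that, for coprime $u,v\in\N$, every integer greater than $uv$ lies in
$\N u+\N v$.

\begin{lem}\label{lem:ell}
Let $\ell>ab$ be a prime power. Then $(s\ell,v)$ belongs to $P$ for all
$s\in\N$ and $v>b\ell$.
\end{lem}
\begin{proof}
Some $c\in\{a,b\}$ is prime to $\ell$. Since $\ell\in\N a+\N b$, we have
$(c,\ell)\in P$. Since $v\in\N c+\N\ell$, we get $(\ell,v)\in P$, and so
$(s\ell,v)\in P$.
\end{proof}

\begin{lem}\label{lem:gap}
If $f\in\N$ is prime to $6$, then $(D,D+f)$ belongs to $P$ for all
sufficiently large $D$.
\end{lem}
\begin{proof}
Put $\Delta=\{D\in\N\mid(D,D+f)\in P\}$. For $D\in\Delta$ and $s\in\N$, the
set $P$ contains $(D,sD+f)$ and $(sD+(s-1)f,D+f)$. Multiplying the first
entry of the former and the second entry of the latter by $s$, we find that
$sD$ and $sD+(s-1)f$ belong to $\Delta$. Thus, $\Delta$ is stable under
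\[
D\mapsto2D,\quad D\mapsto2D+f,\quad D\mapsto3D,\quad D\mapsto3D+2f.
\]
Call $q\in\N$ {\it good} if $qD+cf\in\Delta$ for all $D\in\Delta$ and all
integers $0\leq c<q$. Products of good numbers are good, and $2$ is good.
So is $6$, since the numbers $6D+cf$ for $c=0,\ldots,5$ are
\begin{gather*}
2(3D),\quad 2(3D)+f,\quad 3(2D)+2f,\\
3(2D+f),\quad 2(3D+2f),\quad 2(3D+2f)+f.
\end{gather*}
Choose $h\in\N$ with $2^h\equiv6^h\equiv1\pmod f$, and let $\Sigma$ be
generated by $2^h$ and $6^h$. Each element of $\Sigma$ is good, and is
congruent to $1$ modulo $f$.

Fix a residue class modulo $f$. Applying Lemma~\ref{lem:ell} with a prime
$\ell>\max\{ab,f\}$, we find an element $D_0$ of $\Delta$ in this class.
Since the ratio of consecutive elements of $\Sigma$ tends to $1$, for each
large $D$ in the class there exists $q\in\Sigma$ with
$D/(D_0+f)<q\leq D/D_0$. Then $D=qD_0+cf$ for an integer $0\leq c<q$.
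Therefore, $D$ belongs to $\Delta$.
\end{proof}

A {\it Farey interval of type} $(d,e)\in\N^2$ is an interval
$I=[u/d,v/e]$, where $u,v\in\Z$ and $dv-eu=1$. Its length is $1/(de)$, and
every coprime pair occurs as a type. The point $(u+v)/(d+e)$ cuts $I$ into
two Farey intervals, of types $(d,d+e)$ and $(d+e,e)$, whose {\it parent}
is $I$. Conversely, every Farey interval of type $(d,e)\neq(1,1)$ has a
parent, of type $(d,e-d)$ or $(d-e,e)$. Hence, all Farey intervals arise
from the intervals $[u,u+1]$ by repeated cutting. We need the following
facts.

\smallskip
\nd(F1) Two Farey intervals whose interiors meet are nested. If
$I\subsetneq J$, then $J$ contains the parent of $I$. If $I\subset J$ and
the type of $J$ is in $P$, then so is the type of $I$.

\smallskip
\nd(F2) Each rational point of a Farey interval of type $(d,e)$ has
denominator at least $\min\{d,e\}$.

\smallskip
\nd(F3) If $I$ has type $(d,e)$ and $s$ divides $d$, then $sI$ is a Farey
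interval of type $(d/s,e)$. The same holds with the roles of $d$ and $e$
exchanged.

\smallskip
\nd Here, (F1) follows from the description by cutting, (F2) from the
identity $y=d(vy-ex)+e(dx-uy)$ for a point $x/y$ of the interval, and (F3)
from the definition. The effect of multiplication on Farey intervals, and
its relation to the divisibility of their denominators, have been studied
by Blackman~\cite{Blackman} in connection with the $p$-adic Littlewood
conjecture.

Now, we prove Theorem~\ref{thm:pairs}. Call a sequence $(I_\nu)$ of Farey
intervals {\it bad} if none of their types $(d_\nu,e_\nu)$ is in $P$, and
each line in $\Q^2$ contains $(d_\nu,e_\nu)$ for only finitely many $\nu$.
For such a sequence, $d_\nu$ and $e_\nu$ tend to infinity. Let $\Omega$ be
the set of real numbers to which some bad sequence converges. Clearly,
$\Omega+\Z=\Omega$.

Suppose that the theorem is false. Enumerate the lines in $\Q^2$, and
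choose a coprime pair $(d_\nu,e_\nu)\notin P$ off the first $\nu$ of them.
Take a Farey interval of this type in $[0,1]$. These intervals form a bad
sequence, and a subsequence converges. Thus, $\Omega\neq\emptyset$. We
derive a contradiction in three steps.

\smallskip
\nd{\it Step 1. We have $2\Omega\subset\Omega$ and $3\Omega\subset\Omega$.}

Let $(I_\nu)$ be a bad sequence converging to $\alpha$. After finitely many
terms are discarded, the parents of the $I_\nu$ form a bad sequence as
well. In fact, their types are outside $P$ by (F1), and are obtained from
$(d_\nu,e_\nu)$ by one of two fixed invertible linear maps. This sequence
also converges to $\alpha$. The same then holds for the grandparents.

Let $s\in\{2,3\}$, and consider a type $(d,e)$ with neither entry divisible
by $s$. If $d\equiv e\pmod s$, then the type of the parent has an entry
divisible by $s$. Otherwise, $s=3$ and $d\equiv-e\pmod3$. In this case, the
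two entries of the type of the parent are congruent modulo $3$, so the type
of the grandparent has an entry divisible by $3$.

Passing to parents or grandparents and to a subsequence, we may therefore
assume that $s$ divides every $d_\nu$, or that $s$ divides every $e_\nu$.
By (F3), $sI_\nu$ is a Farey interval of type $(d_\nu/s,e_\nu)$ or
$(d_\nu,e_\nu/s)$, respectively. This type is outside $P$, because $P$ is
closed. Hence, $(sI_\nu)$ is bad, and $s\alpha\in\Omega$.

\smallskip
\nd{\it Step 2. No rational number belongs to $\Omega$.}

Otherwise, by Step 1, $\Omega$ contains a reduced fraction $\alpha=g/f$
with $f$ prime to $6$. The integer solutions $(x,D)$ of $fx-gD=1$ form a
progression with step $(g,f)$. For $D>0$, the interval
\[
\left[\frac{x+g}{D+f},\,\frac xD\right]
\]
is a Farey interval of type $(D+f,D)$, with parent $[\alpha,x/D]$. As $D$
increases, these intervals abut and approach $\alpha$ from the right. The
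solutions of $gD-fx=1$ give similar intervals, of type $(D,D+f)$, on the
left. By Lemma~\ref{lem:gap}, it follows that a punctured neighborhood of
$\alpha$ is covered by Farey intervals $J$ whose types are in $P$ and whose
parents contain $\alpha$.

Let $(I_\nu)$ be a bad sequence converging to $\alpha$. For large $\nu$, we
have $\alpha\notin I_\nu$ by (F2), and the interior of $I_\nu$ meets that
of one of the intervals $J$. Since $I_\nu$ does not contain the parent of
$J$, (F1) gives $I_\nu\subset J$. Then the type of $I_\nu$ is in $P$, a
contradiction.

\smallskip
\nd{\it Step 3. No irrational number belongs to $\Omega$.}

Otherwise, $\Omega$ is dense in $\R$ by Step 1 and Furstenberg's theorem.
In particular, some bad sequence converges to an interior point of a Farey
interval of type $(a,b)$. Its terms are eventually contained in that
interval, contrary to (F1). This completes the proof of
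Theorem~\ref{thm:pairs}.

\section{Proof of Theorem~\ref{thm:main}}\label{sect:main}

By a {\it move} on a tuple $(e_1,\ldots,e_n)$, we mean a permutation of the
entries, or the replacement of an entry $e_j$ by an element $e$ of
$\sum_{l\neq j}\Zn e_l$ with $e\geq e_j$. The following observation is the
one behind \cite[Lemma 8.1]{K}.

\begin{lem}\label{lem:move}
The set $|\E_n^{\w}|$ contains $\w$ and is stable under moves.
\end{lem}
\begin{proof}
The identity has multidegree $\w$, and the permutations of the variables
lie in $\E_n(\kappa)$. Let $G\in\E_n(\kappa)$ have multidegree
$(e_1,\ldots,e_n)$, with no $g_l^{\w}$ a zero divisor. If
$e=\sum_{l\neq j}a_le_l>e_j$, replace $g_j$ by
$g_j+\prod_{l\neq j}g_l^{a_l}$. The new component has initial form
$\prod_{l\neq j}(g_l^{\w})^{a_l}$, which has degree $e$ and is not a zero
divisor.
\end{proof}

The operations of Section~\ref{sect:pairs} can be carried out by moves, if
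a third entry is available to be overwritten. Some care is needed, because
a move never decreases an entry.

\begin{prop}\label{prop:triple}
Let $a,b\in\N$ be coprime and let $c_0\in\Q$, where $c_0\leq a<b\leq2a$.
Let $T$ be the set of triples obtained from $(c_0,a,b)$ by finitely many
moves. There exist $C\in\N$ and a finite union $L_0$ of lines of positive
slope in $\Q^2$ such that one of the following holds for all integers
$d,e\geq C$$:$

\nd{\rm (1)} $(c,d,e)\in T$ for some $c\leq d$.

\nd{\rm (2)} $(d,e)\in L_0$, and $d$ and $e$ have prime factors at least
$d/C$ and $e/C$, respectively.
\end{prop}
\begin{proof}
For integers $u,v\geq a$, consider the condition

\smallskip
\nd$R(u,v)$: for all $i\in\Zn$ and $j\in\N$, there exists
$c\leq\max\{u,b\}$ such that $(c,u,iu+jv)\in T$.

\smallskip
\nd Note that $\max\{u,b\}\leq2u$. We call $(u,v)$ {\it flexible} if both
$R(u,v)$ and $R(v,u)$ hold. Overwriting $c_0$ in $(c_0,a,b)$ shows that
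$(a,b)$ is flexible.

We claim that, if $(u,v)$ is flexible and $v'\in\N u+\N v$, then $(u,v')$
is flexible. Condition $R(u,v')$ is contained in $R(u,v)$. To check
$R(v',u)$, take $(c,u,v')\in T$ with $c\leq\max\{u,b\}$. Since $u<v'$, this
triple settles the case $(i,j)=(0,1)$. In all other cases, we have
$iv'+ju\geq2u\geq c$. Overwriting $c$, we get $(u,v',iv'+ju)\in T$, whose
first entry is less than $v'$. This proves the claim.

Let $P$ be the set of pairs $(su,tv)$ with $(u,v)$ flexible and $s,t\in\N$.
By the claim, $(u,su+tv)$ is flexible, so $(su,su+tv)\in P$. Hence, $P$ is
closed. Moreover, (1) holds for each $(d,e)=(su,tv)\in P$ with $d\geq b$.
Indeed, we have $(c,u,e)\in T$ for some $c\leq\max\{u,b\}$. If $s=1$, this
is (1). If $s\geq2$, then $d\geq2u\geq c$, and overwriting $c$ gives
$(u,d,e)\in T$.

Now, assume that $d,e\geq b$ and that (1) fails, so that $(d,e)\notin P$.
Put $g=\gcd(d,e)$. If $g>ab$, then $g\in\N a+\N b$, and the moves
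\[
(c_0,a,b)\to(g,a,b)\to(g,d,b)\to(g,d,e)
\]
give (1). Thus, $g\leq ab$. Since the coprime pair $(d/g,e/g)$ is outside
$P$, Theorem~\ref{thm:pairs} shows that $(d,e)$ lies on one of finitely
many fixed lines. If $C$ is large and $d,e\geq C$, this line has positive
slope, and there is a constant $K$, depending only on these lines, such
that $d\leq Ke$ and $e\leq Kd$.

Take $C>\max\{Kb,\,b(ab)^2\}$ so large that every integer at least $C$ has
a prime power divisor greater than $ab$. Suppose that all prime factors of
$d$ are less than $d/C$. If one of them, say $\ell$, exceeds $ab$, then
$b\ell<bd/C\leq e$. If none does, then $d$ has a prime power divisor $\ell$
with $ab<\ell\leq(ab)^2$, and again $b\ell<e$. In both cases,
Lemma~\ref{lem:ell} gives $(d,e)\in P$, a contradiction. Since $P$ is
symmetric, the same argument applies to $e$. Therefore, (2) holds.
\end{proof}

Let us prove Theorem~\ref{thm:main}. Clearly, (c) implies (a), and (a)
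implies (b) by Theorem~\ref{thm:K} (i). We show that (b) implies (c).
Enlarging $C$ and $L$ only weakens the assertion. Hence, we may treat each
index $i$ in (\ref{eq:K}) separately, and assume that $i=n$. Since $d_1>0$,
one of $w_1,\ldots,w_{n-1}$ is positive, say $w_1$. If $n=2$, one move
replaces $w_2$ by $d_1$, which proves (c). So assume that $n\geq3$.

Divide all weights and degrees by $\delta=\gcd(w_1,\ldots,w_{n-1})$. This
changes $C$ and $L$ only by the factor $\delta$. We may thus assume that
$\delta=1$, where $w_n$ is now rational. The image of $\sum_{l<n}\Zn w_l$
in $\Z/w_1\Z$ is a subgroup, and hence is the whole group. Consequently,
this monoid contains an integer $a>\max_lw_l$ which is prime to $w_1$.
Starting from $\w$, replace $w_n$ by $a$, and then $w_2$ by $b:=a+w_1$. By
Lemma~\ref{lem:move}, we obtain
\[
(c_1,\ldots,c_{n-2},a,b)\in|\E_n^{\w}|,\qquad
c_1,\ldots,c_{n-2}<a<b<2a,\qquad\gcd(a,b)=1.
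\]
We take $C>ab$. Then every $d_j$ belongs to $\N a+\N b$, and can be
substituted for any $c_l$ by a move. This proves (c) when $r\leq n-2$.

Assume that $r=n-1$. Let $C$ and $L_0$ be as in
Proposition~\ref{prop:triple} for $c_0=c_{n-2}$, with $C>ab$. Taking $L$
stable under permutations of the coordinates, we may assume that $d_1$ is
the smallest of the $d_j$. Fix $2\leq j\leq n-1$, and replace
$c_1,\ldots,c_{n-3}$ by the numbers $d_l$ with $l\neq1,j$. If (1) of
Proposition~\ref{prop:triple} holds for $(d_1,d_j)$, then moves on the last
three entries yield (c). Hence, if (c) fails, then (2) holds for
$(d_1,d_j)$ for every $j\geq2$. In this case, each $d_j$ has a prime factor
at least $d_j/C$, and $d_j=\lambda_jd_1+\mu_j$, where $(\lambda_j,\mu_j)$
belongs to a fixed finite set. Thus, $(d_1,\ldots,d_{n-1})$ lies on one of
finitely many fixed lines. This completes the proof of
Theorem~\ref{thm:main}.

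Corollary~\ref{cor:Karas} follows at once. If (\ref{eq:K}) holds, the last
entry of the tuple in (c) is at most $\min_{j<n}d_j\leq d_n$, and can be
replaced by $d_n$ by a move. If (\ref{eq:K}) fails, apply
Theorem~\ref{thm:K} (i) to the first $n-1$ components.

\section{Initial monomials}\label{sect:second}

In this section, we prove Theorem~\ref{thm:second}. We increase the weight
of the missing variable until an edge of a Newton polytope appears, and
then try to remove that edge by an elementary substitution. This idea is
classical in two variables (see Dicks~\cite{Dicks}); edges of Newton
polytopes in more variables were studied in \cite{DHM}.

The set $M$ does not change when $k$ is replaced by an algebraic closure of
its field of fractions. So we assume that $k$ is an algebraically closed
field. Call $\bu\in\R^n$ {\it generic} if its entries are linearly
independent over $\Q$. On any finite set of monomials, $\prec$ is induced
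by a generic weight with positive entries (perturb the weight given by
\cite[Proposition 5.2]{K} and the remark after it). For generic weights,
Theorem~\ref{thm:K} takes the following form.

\begin{lem}\label{lem:K}
Let $(h_1,\ldots,h_r)$ be a stable system, and let $h_{r+1},\ldots,h_s$ be
nonzero elements of $k[h_1,\ldots,h_r]$, where $s=r$ if $r=n$. If $\bu$ is
generic and $x_1\cdots x_n$ divides $h_1^{\bu}\cdots h_s^{\bu}$, then
$r=n$, and $h_1^{\bu},\ldots,h_n^{\bu}$ are the variables, up to order and
constant factors.
\end{lem}

Suppose that Theorem~\ref{thm:second} is false. By Lemma~\ref{lem:K} and
the assumption on $M$, some variable divides no element of $M$. If two
variables $x_i\prec x_{i'}$ had this property, then $m=x_{i'}^2$ would
satisfy (\ref{eq:second}). Hence, there is exactly one, and we may assume
that it is $y:=x_n$.

We first reduce to a finite set. In case (i), put $s=r$. In case (ii),
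choose nonzero elements $f_{r+1},\ldots,f_s$ of $k[f_1,\ldots,f_r]$ so
that, with $m_j:=\ini f_j$, we have
\begin{equation}\label{eq:div}
x_1\cdots x_{n-1}\mid m_1\cdots m_s.
\end{equation}
If $(i,i',m)$ satisfies the conclusion of the theorem for
$\{m_1,\ldots,m_s\}$, then $i=n$ and $m$ divides $m_1\cdots m_s$. There are
finitely many such triples, and each of them fails for some element of $M$.
Enlarging $s$, we may assume in both cases that (\ref{eq:div}) holds and
that {\it the conclusion fails for} $\{m_1,\ldots,m_s\}$.

Choose a generic $(u_1,\ldots,u_n)$ with positive entries which induces
$\prec$ on the monomials of $f_1,\ldots,f_s$. Put
$\bu(t)=(u_1,\ldots,u_{n-1},t)$ for $t\in\R$. For $\phi\in\Aut_k\kx$,
consider the condition
\begin{equation}\label{eq:adapted}
\phi(f_j)^{\bu(t)}\approx m_j\quad\text{for }j=1,\ldots,s.
\end{equation}
Let $\Phi$ be the set of $\phi$ which satisfy (\ref{eq:adapted}) for
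$t=u_n$, and satisfy $\ini\phi(g)=\ini g$ for all $g\neq0$. The identity
belongs to $\Phi$. Since no $m_j$ involves $y$, the numbers $t$ satisfying
(\ref{eq:adapted}) for a given $\phi\in\Phi$ form an interval
$(-\infty,\tau(\phi))$, where $u_n<\tau(\phi)\leq\infty$. Fix
$\phi\in\Phi$, and write $h_j=\phi(f_j)$ and $\tau=\tau(\phi)$.

\smallskip
\nd{\it Step 1. We have $\tau<\infty$.}

Otherwise, every $h_j$ lies in $k[x_1,\ldots,x_{n-1}]$, and
$(h_1,\ldots,h_r)$ is a stable system of this ring. By (\ref{eq:div}) and
Lemma~\ref{lem:K} in $n-1$ variables, we have $r=n-1$. In case (i), the
lemma also shows that $M=\{x_1,\ldots,x_{n-1}\}$. In case (ii), the ring
$k[h_1,\ldots,h_r]$ is algebraically closed in $\kx$, being generated by a
stable system. Hence, it equals $k[x_1,\ldots,x_{n-1}]$. Since $\phi$
preserves initial monomials, $M$ contains $x_1,\ldots,x_{n-1}$. Both cases
contradict the assumption on $M$.

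\smallskip
\nd{\it Step 2. The initial forms for $\bu(\tau)$.}

Each $m_j$ occurs in $h_j^{\bu(\tau)}$, and some $h_j^{\bu(\tau)}$ has a
further term. Since $u_1,\ldots,u_{n-1}$ are linearly independent, the
Laurent monomials of $\bu(\tau)$-degree zero form a cyclic group. It has a
generator $x^{\alpha}y^c/x^{\beta}$, where $c\geq1$, and $x^{\alpha}$ and
$x^{\beta}$ are coprime monomials in $x_1,\ldots,x_{n-1}$. Thus,
$h_j^{\bu(\tau)}/m_j$ is a polynomial in this generator with nonzero
constant term. Let $e_j$ be its degree; the $e_j$ are not all zero. Since
$h_j$ is a polynomial, $x^{e_j\beta}$ divides $m_j$. We get
\begin{equation}\label{eq:edge}
m_j=\mu_jx^{e_j\beta},\qquad
h_j^{\bu(\tau)}\approx\mu_j\prod_{\nu=1}^{e_j}
(x^{\beta}-\lambda_{j\nu}x^{\alpha}y^c),
\end{equation}
where $\mu_j$ is a monomial in $x_1,\ldots,x_{n-1}$ and
$\lambda_{j\nu}\in k^{\times}$. Since $\ini h_j=m_j$, we have
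$y\preceq x^{\alpha}y^c\prec x^{\beta}$.

Take $t$ slightly greater than $\tau$, with $\bu(t)$ generic. Then
$h_j^{\bu(t)}\approx\mu_j(x^{\alpha}y^c)^{e_j}$. Suppose that
$x_1\cdots x_{n-1}$ divides $\mu_1\cdots\mu_s$. By Lemma~\ref{lem:K}, the
forms $h_j^{\bu(t)}$ are then the $n$ variables. The $n-1$ of them other
than $y$ have $e_j=0$, and so equal $m_j$. This contradicts the assumption
on $M$.

Hence, there exists $i'<n$ such that $x_{i'}$ divides no $\mu_j$. By
(\ref{eq:div}), $x_{i'}$ divides $x^{\beta}$. By (\ref{eq:edge}), all $m_j$
lie in the ring (\ref{eq:second}) for $i=n$ and $m=x^{\beta}$. As the
conclusion of the theorem fails, $x^{\beta}$ must have total degree one.
Therefore, $x^{\beta}=x_{i'}$, and every $x_l$ with $l\neq i',n$ divides
$\mu_1\cdots\mu_s$.

\smallskip
\nd{\it Step 3. Removal of the edge.}

Let $\lambda$ be one of the $\lambda_{j\nu}$, and let $E$ be the elementary
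automorphism with $E(x_{i'})=x_{i'}+\lambda x^{\alpha}y^c$. It preserves
the $\bu(\tau)$-grading. It also preserves initial monomials, because
$x^{\alpha}y^c\prec x_{i'}$. Let $e_j'$ be the number of $\nu$ with
$\lambda_{j\nu}\neq\lambda$. For $t$ slightly greater than $\tau$, with
$\bu(t)$ generic, (\ref{eq:edge}) gives
\[
E(h_j)^{\bu(t)}\approx\mu_jx_{i'}^{e_j-e_j'}(x^{\alpha}y^c)^{e_j'}.
\]
We have $e_j'<e_j$ for some $j$, by the choice of $\lambda$. If also
$e_j'>0$ for some $j$, then the product of these monomials is divisible by
all the variables. As in Step 2, Lemma~\ref{lem:K} then shows that $n-1$ of
the $m_j$ are distinct variables, a contradiction. Thus, every $e_j'$ is
zero, and $E(h_j)^{\bu(t)}\approx m_j$ for all $j$. Therefore, $E\circ\phi$
belongs to $\Phi$, and $\tau(E\circ\phi)>\tau(\phi)$.

\smallskip
It follows that $\tau$ takes infinitely many values on $\Phi$. On the other
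hand, Step 2 shows that each value $\tau>u_n$ satisfies an equation
\[
u_{i'}=\alpha_1u_1+\cdots+\alpha_{n-1}u_{n-1}+c\tau
\]
with $\alpha_l\in\Zn$ and $c\in\N$. Since all $u_l$ are positive, only
finitely many $(i',\alpha,c)$ are possible. This contradiction proves
Theorem~\ref{thm:second}.

To deduce Corollary~\ref{cor:indep}, suppose that such a stable system
exists, and order the monomials by their $\w$-degrees. Then
$\ini f_j=\prod_{l<n}x_l^{a_{jl}}$, which is not a variable. Apply case (i)
of Theorem~\ref{thm:second}. Necessarily $i=n$. Write $m=x^{\beta}$. By
(\ref{eq:second}), there exist $e_j\in\Zn$ such that
$a_{ji'}=e_j\beta_{i'}$ and $a_{jl}\geq e_j\beta_l$ for all $j$ and $l<n$.
The condition on greatest common divisors forces $\beta_{i'}=1$. Since
$\deg m\geq2$, we have $\beta_l\geq1$ for some $l\neq i'$. Then
$a_{jl}\geq a_{ji'}$ for all $j$, contrary to the assumption.

\section{Prime degrees}\label{sect:primes}

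The proof of Theorem~\ref{thm:primes} rests on Kuroda's generalization of
the Shestakov--Umirbaev theory~\cite{SU}, in the following form.

\begin{thm}[{Kuroda~\cite[Theorems 2.1 and 4.2]{tame3}}]\label{thm:SU}
Let $k$ be a field of characteristic zero and $\w\in\N^3$. Assume that
$F\in\T_3(k)$ has $\w$-multidegree $(d_1,d_2,d_3)$ with
$d_1+d_2+d_3>w_1+w_2+w_3$. Then one of the following holds$:$

\nd{\rm (1)} For some $j$, we have $f_j^{\w}=h^{\w}$ for an element $h$ of
the algebra generated by the other two components.

\nd{\rm (2)} There exist a permutation $\sigma$ and $\delta\in\N$ such that
$d_{\sigma(2)}=2\delta$, and either $d_{\sigma(1)}=s\delta$ for an odd
$s\geq3$, or $2d_{\sigma(3)}=3\delta$.
\end{thm}

Case (1) is that of an elementary reduction. Case (2) records what we need
about a Shestakov--Umirbaev reduction; it follows from the properties
(SU2), (P1) and (P5) listed in \cite[Section 9]{K}.

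We now prove Theorem~\ref{thm:primes}. We may assume that $k$ is a field.
Put $\mu=\min_lw_l$. From $p>\mu>q-p\geq1$, we see that $p$ and $q$ are
odd. Hence, $\mu\geq3$, $p\geq5$ and $q<2p$. Every nonconstant polynomial
has $\w$-degree at least $\mu$.

Let $g$ and $h$ be nonconstant $\w$-homogeneous polynomials, where
$\degw g$ is prime. We claim that, if $g$ and $h$ are algebraically
dependent, then $h\approx g^i$ for some $i$. Take coprime $i,j\in\N$ with
$i\degw g=j\degw h$. A homogeneous relation between $g$ and $h$ shows that
$g^i/h^j$ is algebraic over $k$, and hence is a constant. By unique
factorization, $g$ is a $j$-th power up to a constant factor. Since
$\degw g$ is prime and no polynomial has $\w$-degree one, we get $j=1$.
This proves the claim.

Suppose that some $F\in\T_3(k)$ has $\w$-multidegree $(p,q,d_3)$, and
choose it with $d_3$ minimal. We have $p+q+d_3>w_1+w_2+w_3$, so
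Theorem~\ref{thm:SU} applies.

By minimality, (1) does not hold for $j=3$. By the claim, $f_3^{\w}$ is
therefore algebraically independent of $f_1^{\w}$, and also of $f_2^{\w}$.
Hence, for $l=1,2$, the initial form of each nonzero element of
$k[f_l,f_3]$ lies in $k[f_l^{\w},f_3^{\w}]$ \cite[Corollary 2.3]{K}. If (1)
holds for $j=1$, then $f_1^{\w}\in k[f_3^{\w}]$ because $p<q$, a
contradiction. If (1) holds for $j=2$, then $f_2^{\w}$ is a linear
combination of products $(f_1^{\w})^{i}(f_3^{\w})^{i'}$ with $ip+i'd_3=q$.
Here, $i\leq1$ since $q<2p$, and $i\neq1$ since $0<q-p<\mu\leq d_3$. Thus,
$f_2^{\w}\in k[f_3^{\w}]$, again a contradiction.

Consequently, (2) holds. Since $p$ and $q$ are odd, we have $\sigma(2)=3$.
Hence, $2\delta=d_3\geq3$, and $\delta\geq2$. Now, $d_{\sigma(1)}$ and
$d_{\sigma(3)}$ are primes greater than $3$. The first cannot be the
composite number $s\delta$, and the second is not divisible by $3$. This
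contradiction completes the proof of Theorem~\ref{thm:primes}.

\medskip
We close with a problem of Kanehira, recorded in \cite[Problem 9.5]{K}. Let
$k$ be a field of characteristic zero and $\w\in\N^3$. Consider integers
$3\leq d_1<d_2\leq d_3$ whose sum exceeds $w_1+w_2+w_3$, with $d_1$ and
$d_2$ odd and coprime. Kanehira proved that $d_3\in\Zn d_1+\Zn d_2$ if
$(d_1,d_2,d_3)$ is the $\w$-multidegree of a tame automorphism (see
\cite[Theorem 9.4]{K}). He asked for which weights the converse holds,
given that $d_1$ and $d_2$ each lie in a monoid generated by two of the
weights.

Assume that $d_1$ is sufficiently large and that $(d_1,d_2)$ is not
exceptional. Then Kanehira's theorem and Corollary~\ref{cor:Karas} give a
complete answer: the triple is the $\w$-multidegree of a tame automorphism
if and only if $d_3\in\Zn d_1+\Zn d_2$ and two of the weights are coprime.
On the other hand, if two weights are coprime and all three exceed $246$,
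then Theorem~\ref{thm:primes} shows that the converse fails for infinitely
many triples $(p,q,p+q)$.

Our results leave the following open. The proof of Theorem~\ref{thm:main}
gives no explicit values for $C$ and $L$, and we do not know whether
exceptions really occur when $n\geq4$. Moreover, Theorem~\ref{thm:primes}
concerns tame automorphisms only, so we have not shown that (b) can fail to
imply (a) for arbitrarily large degrees.

\begin{prob}\rm
Let $\w$, $p$ and $q$ be as in Theorem~\ref{thm:primes}. Can a wild
automorphism of $k[x_1,x_2,x_3]$ have two components of $\w$-degrees $p$
and $q$?
\end{prob}

\begin{thebibliography}{99}

\bibitem{Blackman}
J. Blackman, Infinite loops and the $p$-adic Littlewood conjecture.
Part I: Reformulating the $p$-adic Littlewood conjecture in terms of
infinite loops, arXiv:2101.05112.

\bibitem{DHM}
H. Derksen, O. Hadas and L. Makar-Limanov, Newton polytopes of invariants
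of additive group actions, J. Pure Appl. Algebra {\bf 156} (2001),
187--197.

\bibitem{Dicks}
W. Dicks, Automorphisms of the polynomial ring in two variables, Publ. Sec.
Mat. Univ. Aut\`onoma Barcelona {\bf 27} (1983), 155--162.

\bibitem{Fur}
H. Furstenberg, Disjointness in ergodic theory, minimal sets, and a problem
in Diophantine approximation, Math. Systems Theory {\bf 1} (1967), 1--49.

\bibitem{345}
M. Kara\'s, There is no tame automorphism of ${\bf C}^3$ with multidegree
$(3,4,5)$, Proc. Amer. Math. Soc. {\bf 139} (2011), 769--775.

\bibitem{bideg}
M. Kara\'s, On weighted bidegree of polynomial automorphisms of
${\bf C}^2$, arXiv:1201.3463.

\bibitem{Kulk}
W. van der Kulk, On polynomial rings in two variables, Nieuw Arch. Wisk.
(3) {\bf 1} (1953), 33--41.

\bibitem{tame3}
S. Kuroda, Shestakov-Umirbaev reductions and Nagata's conjecture on a
polynomial automorphism, Tohoku Math. J. {\bf 62} (2010), 75--115.

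\bibitem{Karastype}
S. Kuroda, On the Kara\'s type theorems for the multidegrees of polynomial
automorphisms, arXiv:1303.3703.

\bibitem{K}
S. Kuroda, Weighted multidegrees of polynomial automorphisms over a domain,
arXiv:1305.0093.

\bibitem{Polymath}
D. H. J. Polymath, Variants of the Selberg sieve, and bounded intervals
containing many primes, Res. Math. Sci. {\bf 1} (2014), Art.~12.

\bibitem{SU}
I. Shestakov and U. Umirbaev, The tame and the wild automorphisms of
polynomial rings in three variables, J. Amer. Math. Soc. {\bf 17} (2004),
197--227.

\bibitem{Zhang}
Y. Zhang, Bounded gaps between primes, Ann. of Math. (2) {\bf 179} (2014),
1121--1174.

\end{thebibliography}

\end{document}
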